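\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\pp}{\mathfrak p}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\M}{\mathbb M}
\newcommand{\W}{\mathbb W}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ghat}{\widehat{\mathfrak g}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

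\begin{document}

\title{Highest weight modules and opers with irregular singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_f$ be the quantum shift of argument subalgebra attached to a principal nilpotent element of a simple Lie algebra. Feigin, Frenkel and Rybnikov showed that finite-dimensional irreducible modules are cyclic over $\A_f$, and expected the same of irreducible highest weight modules. We determine the $\A_f$-module structure of all Verma modules by realizing them as spaces of functions on opers with prescribed poles. This gives a determinant formula of Shapovalov type, which shows that the expectation fails in general. We find all cyclic irreducible modules with regular infinitesimal character. We also prove that the irreducible module with any regular dominant highest weight, integral or not, is free over the ring of functions on opers with semisimple monodromy, and we compute its rank.
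\end{abstract}

\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g$. Each $\mu\in\g^*$ determines a commutative subalgebra $\A_\mu\subset U(\g)$, the \emph{quantum shift of argument subalgebra} \cite{R,FFTL}. For regular $\mu$, its spectrum is a space of opers for the Langlands dual group on $\mathbb P^1$, with a regular singular point at $0$ and an irregular one at $\infty$.

Feigin, Frenkel and Rybnikov \cite{FFR} described the action of $\A_\mu$ on finite-dimensional modules. The central case is that of a principal nilpotent element $\mu=f$. They proved that an irreducible finite-dimensional module is generated over $\A_f$ by its highest vector, and is isomorphic to the ring of functions on opers without monodromy. From this they deduced that the spectrum is simple for generic $\mu$.

The algebra $\A_f$ is graded. Its quotient $A_\la$ by the central character of a weight $\la$ has the same Hilbert series $\sum p(n)q^n$ as the Verma module $M_\la$ in the principal grading. This suggested that every irreducible highest weight module $L_\la$ should be cyclic over $\A_f$ \cite[Section 2.1]{FFR}. We show that this is false, and we find what holds instead. Write $v$ for the highest vector and $\hgt\al$ for the height of a root $\al$.

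\medskip
\noindent{\bf Theorem A.} {\em Up to a nonzero constant, the determinant of the map $A_\la\to M_\la$, $a\mapsto av$, in degree $n$ equals
$$
\prod_{\al>0}\ \prod_{k\ge1}\big(\langle\la+\rho,\al^\vee\rangle-k\big)^{\,p(n-k)+p(n-2k)+\dots+p(n-(\hgt\al-1)k)} .
$$}

Simple roots do not contribute to the product. For $\mathfrak{sl}_3$ and $n=1$ it is $\la_1+\la_2+1$, and $L_\la$ is not cyclic at a generic point of the line where this vanishes.

Theorem A is the numerical part of a description of the module itself. On the hyperplane $\langle\la+\rho,\al^\vee\rangle=k$, the opers with semisimple monodromy at $0$ are generically cut out by one polynomial $P_{\al,k}$.

\medskip
\noindent{\bf Theorem B.} {\em The universal Verma module is the space of functions of $\la$ and of an oper which are polynomial in the oper, have poles only on these hyperplanes, and near a generic point of each hyperplane are polynomials of degree less than $\hgt\al$ in $P_{\al,k}/(\langle\la+\rho,\al^\vee\rangle-k)$ with regular coefficients.}
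\medskip

Both statements are contained in Theorem~\ref{verma}. They imply that every module in category $\OO$ is finitely generated over $\A_f$. For irreducible modules we prove the following (Theorems~\ref{dominant} and~\ref{cyclic}). Let $\Delta(\la)$ be the set of roots $\beta$ with $\langle\la+\rho,\beta^\vee\rangle\in\Z_{>0}$.

\medskip
\noindent{\bf Theorem C.} {\em Suppose that $\la+\rho$ is regular.
\begin{enumerate}
\item $L_\la$ is cyclic over $\A_f$ if and only if the positive roots in $\Delta(\la)$ are the positive roots of a standard Levi subalgebra.
\item If all roots in $\Delta(\la)$ are positive, then $L_\la$ is a free module over the ring of functions on opers with semisimple monodromy, and this ring is a complete intersection. The rank is
$$\prod_{\al\in\Delta(\la)}\frac{\hgt\al}{\hgt_\la\al},$$
where $\hgt_\la$ is the height in the positive system $\Delta(\la)$.
\end{enumerate}}
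\medskip

Thus exactly $2^{\operatorname{rk}\g}$ irreducible modules in a regular integral block are cyclic. For integral $\la$ the rank in (2) is one, and we recover the theorem of \cite{FFR}. For the even oscillator representation of $\mathfrak{sp}_{2n}$ the rank is $2^{n-1}$.

Theorems A and B hold for all $\la$, but our classification of cyclic irreducible modules is incomplete. If $\la+\rho$ is singular and $\Delta(\la)$ contains a simple root, we prove only that the condition in (1) is sufficient. We also do not address diagonalizability for semisimple $\mu$.

The argument of \cite{FFR} rests on the Stokes phenomenon at $\infty$. Ours is algebraic, and combines several known ideas. Coinvariants of Wakimoto modules were introduced into the Gaudin model in \cite{FFRe}, and into its irregular version in \cite{FFTL}. For $\mathfrak{sl}_2$, the link between singular vectors at the critical level and no-monodromy polynomials appears in \cite[Section 3.9]{F1}. The local counterpart of the finite-dimensional theorem is due to Frenkel and Gaitsgory \cite{FG}. Finding a determinant by comparing its zeros with its degree is the method of \cite{Sh,KK}. The closest precedent for Theorem A that we know is the determinant used by Mashanova-Golikova \cite{MG} for a Bethe subalgebra of the Yangian of $\mathfrak{gl}_2$.

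Section~\ref{prelim} fixes notation and recalls the results we use. The theorems and their corollaries are stated in Section~\ref{results}. Verma modules are treated in Section~\ref{proof1}, and irreducible modules in Section~\ref{proof2}.

\section{Preliminaries}\label{prelim}

\subsection{Verma modules}
Let $\g=\n\oplus\h\oplus\n_-$, with roots $\Delta$, positive roots $\Delta_+$, simple roots $\Pi$ and exponents $d_1,\dots,d_\ell$. Let $f\in\n_-$ be the sum of the negative simple root vectors, and let $\rho^\vee$ be the half-sum of the positive coroots.

Put $S=\C[\h^*]$ and let $K$ be its field of fractions. A subscript $\la$ on an $S$-module denotes its fiber at $\la$. We write $\nu$ for the function $\la\mapsto\la+\rho$, and set
$$\eps_{\beta,k}=\langle\nu,\beta^\vee\rangle-k\in S\qquad(\beta\in\Delta,\ k\ge1).$$
For a given $\la$ and $\beta\in\Delta(\la)$, put $k_\beta=\langle\la+\rho,\beta^\vee\rangle$. Let $\Delta_+(\la)=\Delta(\la)\cap\Delta_+$. We call $\la$ \emph{regular} if $\la+\rho$ is orthogonal to no coroot, and \emph{dominant} if $\Delta(\la)\subset\Delta_+$.

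Let $\M=U(\n_-)\otimes S$ be the universal Verma module and $\M^\vee=\C[N]\otimes S$ the contragredient one, where $N$ is the unipotent group of $\n$. On $\M^\vee$ the algebra $\g$ acts by operators of degree at most one in $\la$. The image of the canonical map $M_\la\to M^\vee_\la$ is $L_\la$.

A vector of weight $\la-\gamma$ has degree $\hgt\gamma$, and $\ch$ denotes Hilbert series. The number of positive roots of height $m$ is the number of exponents $d_j\ge m$. Hence
$$
\Phi(q):=\ch M_\la=\sum_n p(n)q^n=\prod_{j=1}^{\ell}\prod_{m=1}^{d_j}(1-q^m)^{-1}.
$$
By \cite{Sh}, the determinant of $\M\to\M^\vee$ in degree $n$ is a nonzero multiple of
\begin{equation}\label{shap}
\prod_{\al>0,\ k\ge1}\eps_{\al,k}^{\,p(n-k\hgt\al)}.
\end{equation}

\subsection{Opers and Miura opers}
Let ${}^L\g={}^L\n\oplus{}^L\h\oplus{}^L\n_-$ be the dual Lie algebra, with ${}^L\h=\h^*$ and Borel subalgebras ${}^L\bb$, ${}^L\bb_-$. Let $p_{-1}\in{}^L\n_-$ be the principal nilpotent element and $p_1,\dots,p_\ell$ the homogeneous basis of the Kostant slice. Put
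$$\nabla_0=t\partial_t+p_{-1}-\nu,\qquad Q=\ad(p_{-1}-\nu).$$

An oper on the punctured disc with regular singularity and residue $-\nu$ has a unique representative $t\partial_t+p_{-1}+\sum_{j,\,m\ge0} c_{j,m}t^mp_j$, in which the $c_{j,0}$ are determined by $\nu$. After conjugation by a constant element of ${}^LN(S)$, it becomes
\begin{equation}\label{oper}
\nabla=\nabla_0+\sum_{j=1}^\ell\sum_{m\ge1}c_{j,m}t^m\tilde p_j .
\end{equation}
Here $\tilde p_j$ is $p_j$ plus terms of higher principal degree. By triangularity, the $\tilde p_j$ span a complement to $(m+Q){}^L\n$ in ${}^L\bb$ over $S$, for every $m$. Set
$$\ZZ=S[c_{j,m}]_{m\ge1},\qquad \bA=\ZZ/(c_{j,m}:m>d_j),\qquad \deg c_{j,m}=m .$$
The fiber $A_\la$ of $\bA$ is the ring of functions on the space of opers on $\mathbb P^1$ that \cite{FFR} attaches to $f$ and $\la$. It satisfies $\ch A_\la=\Phi(q)$.

A \emph{Miura oper} is a connection $\nabla_u=\nabla_0+\sum_{m\ge1}u_mt^m$ with $u_m\in{}^L\h$. Let $\B$ be the polynomial ring over $S$ in the coordinates of the $u_m$, with $\deg u_m=m$. A unique element of ${}^LN[[t]]$, equal to $1$ at $t=0$, takes $\nabla_u$ to the form \eqref{oper}. This defines the graded Miura homomorphism $\sigma:\ZZ\to\B$.

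The linear part of the Miura map in degree $m$ is the projection
$$\sigma_m:{}^L\h\to{}^L\bb/(m+Q){}^L\n .$$
It has the same corank as $m+Q$ acting on ${}^L\g/{}^L\bb_-$, and the same determinant up to a constant. That operator is triangular, with diagonal entries $-\eps_{\al,m}$ for $\al>0$. Therefore
\begin{equation}\label{miura}
\det\sigma_m=\mathrm{const}\prod_{\al>0}\eps_{\al,m},\qquad
\operatorname{corank}\sigma_m(\la)\le\#\{\al\in\Delta_+(\la):k_\al=m\}.
\end{equation}

\subsection{Normal forms}\label{normal}
Let $\pp\subset S$ be a prime ideal containing no $\langle\nu,\beta^\vee\rangle$, and let $\OO=S_\pp$. Call $\beta\in\Delta$ \emph{resonant} if $\eps_\beta:=\eps_{\beta,k_\beta}\in\pp$ for some $k_\beta\ge1$. If $\pp$ is the ideal of a regular point $\la$, the resonant roots form $\Delta(\la)$. A resonant root is \emph{indecomposable} if its coroot is not the sum of two resonant coroots.

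A unique element of ${}^LN_-(\OO)$ conjugates $-\nu$ to $p_{-1}-\nu$. Let $E_\beta$ be the image under it of a fixed root vector for $\beta^\vee$. Then $QE_\beta=-\langle\nu,\beta^\vee\rangle E_\beta$, and ${}^L\bb_-$ is spanned by $\ker Q$ and the $E_\beta$ with $\beta<0$.

The elements $t^{k_\beta}E_\beta$, with $\beta$ resonant, span a nilpotent Lie algebra $\uu$. Let $U$ be its group. We write $X=\sum X_\beta t^{k_\beta}E_\beta$ for elements of $\uu$, and call $\nabla_0+X$ a \emph{normal form}. Since
$$[t^{k_\beta}E_\beta,\nabla_0]=\eps_\beta t^{k_\beta}E_\beta,$$
the gauge action of $U$ preserves normal forms. If $\al$ is indecomposable, this action changes $X_\al$ by a multiple of $\eps_\al$.

The next lemma is the classical Levelt reduction, with parameters. Let $R$ be an $\OO$-algebra, and let $G_1$ be the group of elements of ${}^LG(R[[t]])$ equal to $1$ at $t=0$.

\begin{Lemma}\label{levelt}
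Every connection in $\nabla_0+t\,{}^L\g\otimes R[[t]]$ is $G_1$-equivalent to a normal form. If its coefficients lie in ${}^L\bb_-$, this can be achieved inside ${}^LB_-$, with $X_\beta=0$ for $\beta>0$. Any element of $G_1$ taking one normal form to another lies in $U(R)$.
\end{Lemma}

\begin{proof}
The transformation $\exp(\xi t^m)$ changes the coefficient of $t^m$ by $-(m+Q)\xi$, and leaves the lower coefficients unchanged. The operator $m+Q$ is invertible on $\ker Q$ and on each $E_\beta$, except for resonant $\beta$ with $k_\beta=m$. This gives the first two statements by induction on $m$.

Now let $g\equiv\exp(\xi t^m)\bmod t^{m+1}$ take one normal form to another. The non-resonant components of $\xi$ must vanish, so $\exp(\xi t^m)\in U(R)$. Divide $g$ by this element and continue.
\end{proof}

Apply the lemma to \eqref{oper}, choosing at each step $\xi$ without resonant components. We obtain elements $X_\beta\in\ZZ\otimes\OO$, homogeneous of degree $k_\beta$. The linear part of $X_\beta$ is the $E_\beta$-coordinate of $\sum_jc_{j,k_\beta}\tilde p_j$. At a regular point $\la$, the element $\sum X_\beta E_\beta$ is proportional to the logarithm of the unipotent part of the monodromy. So the equations $X_\beta=0$ say that the monodromy is semisimple.

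For $\al>0$ and $\pp=(\eps_{\al,k})$, the only resonant root is $\al$. In this case we write $\OO_{\al,k}$ for $\OO$ and $P_{\al,k}$ for $X_\al$.

Finally, let $\la$ be regular, let $\al\in\Delta_+(\la)$, and put $k=k_\al$. The $\eps_\beta$ with $\beta\ne\al$ are invertible in $\OO_{\al,k}$, so the corresponding components of the normal form at $\la$ can be removed:
\begin{equation}\label{remove}
\nabla_0+X=g'\cdot(\nabla_0+P't^kE_\al),\qquad g'\in U(\ZZ\otimes\OO_{\al,k}).
\end{equation}
Here $P'$ is a polynomial in the $X_\beta$ whose coefficients are rational in the $\eps_\beta$. By Lemma~\ref{levelt}, $P'\equiv P_{\al,k}\bmod\eps_\al$. If $\al$ is indecomposable, then also $P'\equiv X_\al\bmod\eps_\al$.

\subsection{The critical level}
Let $\ghat$ be the affine algebra at the critical level, and write $x_n=x\otimes t^n$. For a $\g$-module $M$, let $\Ind M$ be the $\ghat$-module induced from $M$, on which $t\g[[t]]$ acts by zero. Thus $\Ind M_\la$ is an affine Verma module. We use three known results.

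\begin{Fact}[{\cite[Chapters 4 and 9]{F2}}]\label{center}
The center of the completed enveloping algebra of $\ghat$ is the ring of functions on opers on the punctured disc. The $c_{j,m}$ are the Fourier coefficients of a normally ordered polynomial in the currents, of conformal weight $d_j+1$. The center acts on $\Ind\M$ and $\Ind\M^\vee$ through $\ZZ$, and $\operatorname{End}(\Ind M_\la)=\ZZ_\la$.
\end{Fact}

Let $D_x=\sum_\beta R^x_\beta\,\partial/\partial y_\beta$ be the vector field of $x\in\g$ on the big cell $N\simeq NB_-/B_-$, in homogeneous coordinates $y_\beta$.

\begin{Fact}[Wakimoto modules, {\cite[Chapters 6 and 8]{F2}}]\label{wak}
The space
$$\W=\C[a_{\beta,n}]_{n<0}\otimes\C[a^*_{\beta,n}]_{n\le0}\otimes\B\qquad(\beta\in\Delta_+)$$
carries a $\B$-linear action of $\ghat$ of the form
$$x(z)=\sum_\beta:\!R^x_\beta(a^*(z))\,a_\beta(z)\!:+\ (\text{terms not involving }a(z)).$$
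The center acts through $\sigma$. The subspace $\C[a^*_{\beta,0}]\otimes S$ is annihilated by $t\g[[t]]$ and is isomorphic to $\M^\vee$.
\end{Fact}

\begin{Fact}[\cite{KK}]\label{kk}
If no $\langle\la+\rho,\al^\vee\rangle$ is an integer, every singular vector in $\Ind M_\la$ has weight $\la-m\delta$ for some $m$. If $\gamma$ is a positive real root of $\ghat$ and $\langle\Lambda+\widehat\rho,\gamma^\vee\rangle=k\in\Z_{>0}$, the Verma module of highest weight $\Lambda-k\gamma$ embeds in that of highest weight $\Lambda$.
\end{Fact}

Let $\chi$ be the character of $\ghat_-=t^{-1}\g[t^{-1}]$ given by $\chi(x_{-n})=\delta_{n,1}(f,x)$. For a $\ghat$-module $Y$, define the coinvariants
$$H(Y)=Y\Big/\sum_{x\in\ghat_-}(x-\chi(x))Y .$$
The character $\chi$ is homogeneous for the grading $\deg x_n=-n-\hgt x$, so all the coinvariants below are graded.

We have $H(\Ind M)=M$, and the center acts on this space through $\A_f$ \cite{FFTL}. In a normally ordered expression for $c_{j,m}$, only the terms with $m$ factors $x_{-1}$ and with zero modes as the remaining factors contribute to this action. Hence
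\begin{equation}\label{order}
c_{j,m}\ \text{acts by an element of }U(\g)\text{ of order at most }d_j+1-m .
\end{equation}
This element is zero for $m>d_j$, and the elements with $0\le m\le d_j$ freely generate $\A_f$ \cite{FFTL,FFR}. In particular, $\bA$ acts on $\M$ and on $\M^\vee$.

\section{Main results}\label{results}

\subsection{Formulation of the theorems}

\begin{Theorem}\label{verma}
The maps $\bA\to\M\to\M^\vee$, where the first is $a\mapsto av$, become isomorphisms over $K$. Thus $\M\subset\M^\vee\subset\bA\otimes K$. Put $r_\al=\hgt\al-1$ for $\M$ and $r_\al=\hgt\al$ for $\M^\vee$.
\begin{enumerate}
\item Each of the two modules consists of those elements of $\bA\otimes K$ whose denominators are products of the $\eps_{\al,k}$ with $\al>0$, and which for all $\al>0$ and $k\ge1$ belong to
$$\sum_{m=0}^{r_\al}(\bA\otimes\OO_{\al,k})\,(P_{\al,k}/\eps_{\al,k})^m .$$
\item The determinant in degree $n$ of the map from $\bA$ to this module is a nonzero multiple of
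$$\prod_{\al>0,\ k\ge1}\eps_{\al,k}^{\ \sum_{m=1}^{r_\al}p(n-km)} .$$
\end{enumerate}
\end{Theorem}

Suppose that $\la$ is regular and dominant. Let ${}^L\g_\la\subset{}^L\g$ be the reductive subalgebra of full rank whose positive roots are the coroots of $\Delta(\la)$, and let $\rho^\vee_\la$ be their half-sum. Let $V$ be the irreducible ${}^L\g_\la$-module with a lowest vector $e$ of weight $\rho^\vee_\la-\rho^\vee$. Setting $t=1$ identifies $U$ with a maximal unipotent subgroup for ${}^L\g_\la$.

Let $C_\la\subset\C[U]$ be the space of matrix coefficients $g\mapsto\langle\varphi,ge\rangle$, where $\varphi\in V^*$. We grade it by giving the coordinate on $U$ attached to $\beta$ the degree $k_\beta$. By Weyl's formula,
$$\dim C_\la=\prod_{\al\in\Delta(\la)}\frac{\hgt\al}{\hgt_\la\al}.$$

\begin{Theorem}\label{dominant}
Let $\la$ be regular. Then the $X_\beta$, $\beta\in\Delta(\la)$, form a regular sequence in $A_\la$. If $\la$ is also dominant, there is an isomorphism of graded $A_\la$-modules
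$$L_\la\simeq A_\la/(X_\beta)\otimes C_\la .$$
\end{Theorem}

Put $J=\Pi\cap\Delta(\la)$, and let $\Delta_J^+$ be the set of positive roots in the span of $J$.

\begin{Theorem}\label{cyclic}
If $\Delta_+(\la)=\Delta_J^+$, then $L_\la=A_\la v$. If in addition $\la$ is regular, the annihilator of $L_\la$ is generated by the $X_\beta$ with $\beta\in\Delta_J^+$.

Conversely, suppose that $\la$ is regular or that $J$ is empty. If $L_\la$ is cyclic over $A_\la$, then $\Delta_+(\la)=\Delta_J^+$.
\end{Theorem}

\subsection{Corollaries}

\begin{Corollary}
The Verma module $M_\la$ is cyclic over $A_\la$ if and only if $\Delta_+(\la)\subset\Pi$, and it is then free of rank one. The module $M^\vee_\la$ is cyclic if and only if it is irreducible.
\end{Corollary}

\begin{proof}
A graded module with one-dimensional lowest component is cyclic if and only if that component generates it. Now apply Theorem~\ref{verma}(2) and \eqref{shap}.
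\end{proof}

\begin{Corollary}
Every module in category $\OO$ is finitely generated over $\A_f$.
\end{Corollary}

\begin{proof}
It is enough to treat $M_\la$. Only finitely many $\eps_{\al,k}$ vanish at $\la$. By Theorem~\ref{verma}(1), the localization of $\M$ at $\la$ is therefore contained in a free module of rank one over the corresponding localization of $\bA$. That ring is Noetherian.
\end{proof}

\begin{Corollary}
Let $\la$ be regular. The monodromy map $X:\Spec A_\la\to\uu$ is flat. The modules $M_\la$, $M_\la^\vee$ and $L_\la$ are pull-backs along $X$ of $\C[\uu]$-modules that depend only on the set $\Delta(\la)$.
\end{Corollary}

\begin{proof}
Let $\OO$ be the local ring at $\la$. By Theorem~\ref{dominant}, $\bA\otimes\OO$ is a graded free module over the polynomial ring $\OO[X_\beta]$. In Theorem~\ref{verma}(1) we may replace $P_{\al,k_\al}$ by the polynomial $P'$ of \eqref{remove}. As a function of the $X_\beta$ and $\eps_\beta$, this polynomial depends only on $\Delta(\la)$.

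The conditions of Theorem~\ref{verma}(1) can then be checked on each coefficient in a basis of $\bA\otimes\OO$ over $\OO[X_\beta]$. So $\M\otimes\OO$, $\M^\vee\otimes\OO$ and the inclusion between them come by base change from $\OO[X_\beta]$. Specialize at $\la$ and take the image.
\end{proof}

\begin{Corollary}
If every $L_{\la_i}$ is cyclic over $\A_f$, then $L_{\la_1}\otimes\dots\otimes L_{\la_s}$ is cyclic over the Gaudin algebra $\A_f(z_1,\dots,z_s)$, for all distinct $z_1,\dots,z_s$.
\end{Corollary}

\begin{proof}
For the filtration by principal degree, the associated graded of the Gaudin algebra is $\A_f^{\otimes s}$ \cite[Section 2.3]{FFR}.
\end{proof}

\subsection{Idea of the proof}
We first show that the coinvariants of the Wakimoto module form a quotient ring $H$ of $\B$. This gives maps
$$\bA\longrightarrow\M\longrightarrow\M^\vee\longrightarrow H .$$
Near a generic point of the hyperplane $\eps_{\al,k}=0$, the ring $H$ is obtained from $\bA$ by adjoining $P_{\al,k}/\eps_{\al,k}$. On the hyperplane, $P_{\al,k}$ maps $M_\la$ into a submodule that begins in degree $k\hgt\al$. So the first few powers of $P_{\al,k}/\eps_{\al,k}$ lie in $\M$. These elements already account for the whole degree of the determinant, which proves Theorem~\ref{verma}. For irreducible modules we study the image of $L_\la$ in $H_\la$ and compare Hilbert series.

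\section{Verma modules}\label{proof1}

\subsection{Coinvariants of the Wakimoto module}

\begin{Lemma}\label{generated}
The $\B$-module $H=H(\W)$ is generated by the vacuum vector.
\end{Lemma}

\begin{proof}
Let $\W'=\C[a^*_{\beta,n}]\otimes\B$, and filter $\W$ by the degree in the variables $a$. Put
$$a^*_+(z)=\sum_{r\ge0}a^*_{-r}z^r,\qquad a_+(z)=\sum_{r\ge1}a_{-r}z^{r-1}.$$
For a polynomial $\phi$ on $N$, let $\phi_{[r]}$ be the coefficient of $z^r$ in $\phi(a^*_+(z))$.

For $n\ge1$, the operator $x_{-n}$ raises the filtration by at most one. On the associated graded space it acts as multiplication by the coefficient of $z^{n-1}$ in $\sum_\beta R^x_\beta(a^*_+(z))a_{\beta,+}(z)$. The fields $D_{e_\gamma}$, where the $e_\gamma$ are the root vectors in $\n$, form a basis of vector fields on $N$. It follows that $\W=U(t^{-1}\n[t^{-1}])\W'$. Hence $\W'$ maps onto $H$.

Grade $\W'$ by \emph{height}, giving $a^*_{\beta,n}$ the height $\hgt\beta$ and $\B$ the height zero. Let $x\in\bb_-$ have height $-j$, and write $D_x=\sum_\gamma\phi^x_\gamma D_{e_\gamma}$. Let $w\in\W'$ have height $s$. By the description of the associated graded action,
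$$x_{-n}w-\sum_\gamma\sum_{r=1}^n e_{\gamma,-r}\,(\phi^x_\gamma)_{[n-r]}\,w\ \in\ \W' .$$
This vector has the same $\h$-weight as $x_{-n}w$, so it has height $s+j$. Put $\phi^x=\sum_\gamma(f,e_\gamma)\phi^x_\gamma$. Since $\chi(x_{-n})=0$, the vector $\phi^x_{[n-1]}w$, of height $s+j+1$, is equal in $H$ to a vector of height $s+j$.

For $g\in N$ we have $\sum_\gamma\phi^x_\gamma(g)e_\gamma=\Ad(g)(\Ad(g^{-1})x)_+$, where $+$ denotes the projection to $\n$ along $\bb_-$. The functional $(f,\cdot)$ vanishes on $\bb_-$ and on $[\n,\n]$. Therefore
$$\phi^x(g)=(\Ad(g)f,x).$$
As $\ad f$ is injective on $\n$, the linear parts of the $\phi^x$, for $x\in\bb_-$, span $\n^*$. So the $\phi^x_{[r]}$ generate the ideal of all the variables $a^*_{\beta,-r}$. Thus every vector of positive height in $\W'$ is equal in $H$ to one of smaller height, and the lemma follows by induction.
\end{proof}

We may therefore write $H=\B/I$, with $I$ a homogeneous ideal. The map $\Ind\M^\vee\to\W$ induces a $\ZZ$-linear map $\iota:\M^\vee\to H$ with $\iota(v)=1$. In particular $\sigma(c_{j,m})\in I$ for $m>d_j$, so $H$ is an $\bA$-algebra.

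\begin{Lemma}\label{generic}
The map $\bA\to H$ becomes an isomorphism when all $\eps_{\al,k}$ with $\al>0$ are inverted. For every $\la$ we have $\ch H_\la\ge\Phi(q)$ coefficientwise.
\end{Lemma}

\begin{proof}
By \eqref{miura}, $\sigma$ becomes an isomorphism after this localization. So $\bA\to H$ becomes surjective.

Take $\la$ such that no $\langle\la+\rho,\al^\vee\rangle$ is an integer, and consider $\Ind M_\la\to\W_\la$. If the kernel were nonzero, it would contain a singular vector. By Facts~\ref{kk} and~\ref{center}, this vector is $zv$ for some nonzero $z\in\ZZ_\la$. Its image $\sigma(z)v$ is nonzero, a contradiction. The two modules have the same character, so the map is an isomorphism and $H_\la=M_\la$.

Such $\la$ are Zariski dense. Hence the degree $n$ part of $H$, which is a finitely generated $S$-module, has rank $p(n)$. Both assertions follow.
\end{proof}

The $S$-modules $\bA$, $\M$, $\M^\vee$ and $H$ have the same rank in each degree. So all the maps $\bA\to\M\to\M^\vee\to H$ are isomorphisms over $K$.

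\subsection{An indecomposable resonance}
We use the notation of Section~\ref{normal}.

\begin{Lemma}\label{linear}
Let $\al>0$ be an indecomposable resonant root, and put $k=k_\al$.
\begin{enumerate}
\item We have $\sigma(X_\al)=\eps_\al y$ for some $y\in\B\otimes\OO$.
\item The linear part of $X_\al$ is nonzero modulo $\pp$.
\item There is $u^0\in{}^L\h\otimes\OO$ such that, modulo $\eps_\al$, we have $\sigma_k(u^0)=0$ and the linear part of $y$ takes the value $1$ at $u_k=u^0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A Miura oper has coefficients in ${}^L\bb_-$. By Lemma~\ref{levelt}, the normal form $\nabla_0+\sigma(X)$ is $U$-equivalent to one whose $\al$-component vanishes. This gives (1).

Let $\xi$ be the projection of $E_\al$ to ${}^L\n$ along ${}^L\bb_-$. Since $Q$ preserves ${}^L\bb_-$, we have $(k+Q)\xi\equiv-\eps_\al\xi$ modulo ${}^L\bb_-$. Also $(k+Q)\xi\in{}^L\bb$. Hence
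$$(k+Q)\xi=u^0-\eps_\al\xi\qquad\text{with }u^0\in{}^L\h\otimes\OO .$$
Let $s$ be the element of the span of the $\tilde p_j$ that is congruent to $\xi$ modulo $(k+Q){}^L\n$. Then $\sigma_k(u^0)=\eps_\al s$.

The $E_\al$-coordinate of $\xi$ is $1$, and that of any element in the image of $k+Q$ is divisible by $\eps_\al$. So the linear part of $X_\al$ takes at $s$ a value congruent to $1$ modulo $\eps_\al$. This value is also the value of the linear part of $y$ at $u^0$, which proves (2) and (3).
\end{proof}

\subsection{One hyperplane}\label{one}
Fix $\al>0$ and $k\ge1$. Abbreviate $\eps=\eps_{\al,k}$, $\OO=\OO_{\al,k}$ and $P=P_{\al,k}$. A subscript $\OO$ denotes base change.

By Lemma~\ref{linear}, $P$ can be taken as one of the polynomial generators of $\ZZ_\OO$, and $\sigma(P)=\eps y$. By \eqref{miura}, $\sigma_m$ is invertible for $m\ne k$, and $\det\sigma_k$ has a simple zero. So $y$ and the images of the other generators freely generate $\B_\OO$. That is,
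\begin{equation}\label{blowup}
\B_\OO=\ZZ_\OO[y]/(\eps y-P).
\end{equation}
In particular, modulo $\eps$ the kernel of $\sigma$ is generated by $P$.

\begin{Lemma}\label{nonzero}
The image of $P$ in $\bA_\OO$ is not divisible by $\eps$. The ring $H_\OO$ is torsion-free over $\OO$ and equals $\B_\OO/(\sigma(c_{j,m}):m>d_j)$.
\end{Lemma}

\begin{proof}
Suppose that $P/\eps\in\bA_\OO$. By \eqref{blowup}, the image of $H_\OO$ in $\bA\otimes K$ is then $\bA_\OO$. This gives $\bA_\OO\subset\M_\OO\subset\M^\vee_\OO\subset\bA_\OO$, which contradicts \eqref{shap}.

It follows that $\B_\OO/(\sigma(c_{j,m}):m>d_j)=\bA_\OO[y]/(\eps y-P)$ is torsion-free. It surjects onto $H_\OO$, and by Lemma~\ref{generic} the two have the same rank in each degree. So they coincide.
\end{proof}

\begin{Lemma}\label{powers}
We have $(P/\eps)^m\in\M_\OO$ for $m\le\hgt\al-1$, and $(P/\eps)^m\in\M^\vee_\OO$ for $m\le\hgt\al$.
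\end{Lemma}

\begin{proof}
Let $\la$ be a general point of the hyperplane $\eps=0$. Then $M_\la$ contains $M_{\la-k\al}$, which begins in degree $k\hgt\al$ and maps to zero in $M^\vee_\la$.

At the critical level,
$$\langle\la-k\al+\widehat\rho,(\delta-\al)^\vee\rangle=-\langle\la+\rho-k\al,\al^\vee\rangle=k .$$
By Fact~\ref{kk}, $\Ind M_{\la-k\al}$ contains a singular vector of weight $\la-k\al-k(\delta-\al)=\la-k\delta$. By Fact~\ref{center}, this vector is $zv$ for a nonzero $z\in\ZZ_\la$ of degree $k$. It maps to zero in $\W_\la$, so $\sigma(z)=0$. By \eqref{blowup}, $z$ is a nonzero multiple of $P$.

Thus $P\cdot\Ind M_\la\subset\Ind M_{\la-k\al}$. Taking coinvariants, we get $P\cdot M_\la\subset M_{\la-k\al}$. Since this holds for general $\la$ on the hyperplane, it has two consequences.
\begin{itemize}
\item[(a)] $P\cdot\M_\OO\subset\eps\M^\vee_\OO$.
\item[(b)] If $w\in\M_\OO$ is homogeneous and $\deg w+k<k\hgt\al$, then $Pw\in\eps\M_\OO$.
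\end{itemize}
Starting from $v$, apply (b) a total of $\hgt\al-1$ times, dividing by $\eps$ each time. Then apply (a) once.
\end{proof}

Put $\Lambda_r=\sum_{m=0}^r\bA_\OO(P/\eps)^m$. The quotient $\Lambda_m/\Lambda_{m-1}$ is generated by $(P/\eps)^m$ and is killed by $\eps$. It is free over the domain $\bA_\OO/\eps$, because $P$ is nonzero there. Hence the degree $n$ part of $\Lambda_r/\bA_\OO$ has length
\begin{equation}\label{length}
\sum_{m=1}^r p(n-km).
\end{equation}

\subsection{Proof of Theorem~\ref{verma}}
Let $\det_n^\vee\in S$ be the determinant of $\bA\to\M^\vee$ in degree $n$, in the monomial bases. It is nonzero by Lemma~\ref{generic}. By Lemma~\ref{powers} and \eqref{length}, it is divisible by
\begin{equation}\label{lower}
\prod_{\al>0,\ k\ge1}\eps_{\al,k}^{\ \sum_{m=1}^{\hgt\al}p(n-km)} .
\end{equation}

We now bound its degree. By \eqref{order}, each factor $c_{j,m}$ of a monomial contributes at most $d_j+1-m$ to the degree in $\la$ of the corresponding column. The sum of the exponents of $c_{j,m}$ over all monomials of degree $n$ is $\sum_{k\ge1}p(n-km)$. Moreover,
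$$\sum_{j:\,d_j\ge m}(d_j+1-m)=\sum_{m'\ge m}\#\{j:d_j\ge m'\}=\#\{\al>0:\hgt\al\ge m\}.$$
Therefore
$$\deg{\det}_n^\vee\le\sum_{\al>0}\ \sum_{m=1}^{\hgt\al}\ \sum_{k\ge1}p(n-km).$$
The right side is the degree of \eqref{lower}. So $\det_n^\vee$ is a constant multiple of \eqref{lower}. Dividing by \eqref{shap} gives the formula for $\M$, which proves (2).

Comparing with \eqref{length}, we see that the inclusions $\Lambda_{\hgt\al-1}\subset\M_\OO$ and $\Lambda_{\hgt\al}\subset\M^\vee_\OO$ are equalities. At every other prime of height one in $S$ the determinants are units, so the localizations of $\bA$, $\M$ and $\M^\vee$ agree. A free $S$-module is the intersection of its localizations at the primes of height one. This proves (1). \qed

\section{Irreducible modules}\label{proof2}

The map $M_\la\to H_\la$ factors through $M_\la^\vee$, and so through $L_\la$. In particular, the image of $A_\la$ in $H_\la$ is a quotient of $A_\la v\subset L_\la$. When $\la$ is regular, $\OO$ denotes the local ring of $S$ at $\la$.

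\subsection{Proof of Theorem~\ref{dominant}}
The space $\Spec A_\la$, its subset $Y$ of opers with semisimple monodromy, and the number $|\Delta(\la)|$ depend only on the Weyl group orbit of $\la+\rho$. The first assertion says that $Y$ has codimension $|\Delta(\la)|$. We may therefore assume throughout that $\la$ is dominant.

Let $W_\la$ be the group generated by the reflections in $\Delta(\la)$. The character of $L_\la$ is the alternating sum of the characters of the Verma modules $M_{w(\la+\rho)-\rho}$ over $w\in W_\la$ \cite{J}. Together with Weyl's formula for $V$, this gives
\begin{equation}\label{char}
\begin{aligned}
\ch L_\la&=\Phi(q)\sum_{w\in W_\la}\operatorname{sgn}(w)\,q^{\langle\la+\rho,\ \rho^\vee-w\rho^\vee\rangle}\\
&=\Phi(q)\prod_{\beta\in\Delta(\la)}(1-q^{k_\beta})\cdot\ch C_\la .
\end{aligned}
\end{equation}

\smallskip
{\bf Miura opers.} Let $\nabla$ be an oper of the form \eqref{oper} over an $\OO$-algebra. We claim that the Miura opers lying over $\nabla$ correspond bijectively to the elements $g\in G_1$ with $g\cdot\nabla_0=\nabla$.

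All resonant roots are positive. So by Lemma~\ref{levelt}, a Miura oper is $b\cdot\nabla_0$ for a unique $b\in G_1$ with values in ${}^LB_-$. Composing $b$ with the transformation to the form \eqref{oper} gives $g$. Conversely, factor $g=nb$ with $n$ in ${}^LN$ and $b$ in ${}^LB_-$. Then $n^{-1}\cdot\nabla=b\cdot\nabla_0$ differs from $\nabla_0$ by a series with coefficients in ${}^L\bb\cap{}^L\bb_-$, so it is a Miura oper. The two constructions are mutually inverse.

Using Lemma~\ref{levelt} again, we obtain
\begin{equation}\label{pairs}
\Spec(\B\otimes\OO)=\{(\nabla,g):\ g\in U,\ \ g\cdot\nabla_0=\nabla_0+X(\nabla)\}.
\end{equation}
At the point $\la$ the group $U$ fixes $\nabla_0$. Hence $\B_\la=\ZZ_\la/(X_\beta)\otimes\C[U]$, and $H_\la$ is a quotient of $A_\la/(X_\beta)\otimes\C[U]$.

\smallskip
{\bf The regular sequence.} Take a point of $Y$. Keep its coordinates $c_{j,m}$, $m\ge1$, fixed, and replace $\la$ by $\la+s\la_1$, where $\la_1$ is orthogonal to no coroot. Over $\C[[s]]$, each $X_\beta$ is divisible by $s$, and each $\eps_\beta$ is $s$ times a unit.

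For $g=\exp\xi\in U$, every term of $g\cdot\nabla_0-\nabla_0$ contains a factor $\eps_\beta$. Its $\beta$-component is $\eps_\beta\xi_\beta$ plus terms involving only those $\xi_\gamma$ with $k_\gamma<k_\beta$. After division by $s$, the equation in \eqref{pairs} can therefore be solved over $\C[[s]]$ by induction on $k_\beta$.

This gives a homomorphism $\B\to\C[[s]]$ which kills $\sigma(c_{j,m})$ for $m>d_j$. All $\eps_{\al,k}$ are invertible in $\C(\!(s)\!)$, so by Lemma~\ref{generic} the homomorphism kills $I$. Setting $s=0$, we get a character of $H_\la$ extending the given point of $Y$.

Thus $Y$ is contained in the support of $A_\la v\subset L_\la$. By \eqref{char}, the pole of $\ch L_\la$ at $q=1$ has order $|\Delta_+|-|\Delta(\la)|$. So $\dim Y\le|\Delta_+|-|\Delta(\la)|$, and the $X_\beta$ form a regular sequence.

\smallskip
{\bf The module.} The ring $A_\la/(X_\beta)\otimes\C[U]$ now has Hilbert series $\Phi(q)$. By Lemma~\ref{generic}, it is equal to $H_\la$, and $H\otimes\OO$ is free over $\OO$.

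By \eqref{pairs}, a matrix coefficient $\langle\varphi,ge\rangle$ defines an element of $H\otimes\OO\subset\bA\otimes K$. We claim that it lies in $\M\otimes\OO$. Its only possible poles are along $\eps_\al=0$ for $\al\in\Delta(\la)$. There \eqref{remove} gives
$$g=g'\exp\big((P'/\eps_\al)\,t^{k_\al}E_\al\big),$$
with $g'$ regular at the generic point of the hyperplane. Since $e$ is a lowest vector, the degree of $ge$ in $P'/\eps_\al$ is at most
$$\langle\al,\rho^\vee-\rho^\vee_\la\rangle=\hgt\al-\hgt_\la\al\le\hgt\al-1 .$$
The claim follows from Theorem~\ref{verma}(1).

Consequently the image of $L_\la$ in $H_\la$ contains $A_\la/(X_\beta)\otimes C_\la$. By \eqref{char}, this submodule has the same Hilbert series as $L_\la$. So $L_\la$ maps isomorphically onto it. \qed

\subsection{Proof of Theorem~\ref{cyclic}}

{\bf Sufficiency.} Put $T(q)=\prod_{\al\in\Delta_+(\la)}(1-q^{k_\al})^{-1}$. By \eqref{miura}, $\B_\la$ is generated over $\sigma(\ZZ_\la)$ by at most one element of degree $k_\al$ for each $\al\in\Delta_+(\la)$. Let $\bar A$ be the image of $A_\la$ in $H_\la$. By Lemma~\ref{generic}, we have coefficientwise
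$$\Phi(q)\le\ch H_\la\le T(q)\ch\bar A\le T(q)\ch(A_\la v)\le T(q)\ch L_\la .$$

Suppose that $\Delta_+(\la)=\Delta^+_J$. Then $L_\la$ is a quotient of the generalized Verma module for $J$. By the Weyl character and denominator formulas for the Levi subalgebra, that module has Hilbert series $\Phi(q)/T(q)$. So all the inequalities above are equalities. Hence $L_\la=A_\la v\simeq\bar A$, with Hilbert series $\Phi(q)/T(q)$.

Suppose also that $\la$ is regular. The roots of $\Delta(\la)\setminus\Delta^+_J$ are negative and lie outside the span of $J$, so they span an ideal of $\uu$. By Lemma~\ref{levelt}, $\sigma(X)$ is $U$-equivalent to an element of this ideal. At $\la$ the group $U$ acts on normal forms by conjugation, so $\sigma(X)$ itself lies in the ideal. Thus the $X_\beta$ with $\beta\in\Delta_J^+$ vanish in $\bar A$. By Theorem~\ref{dominant} they form a regular sequence, and the quotient by them has Hilbert series $\Phi(q)/T(q)$. So they generate the annihilator.

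\smallskip
{\bf Necessity when $J$ is empty.} Suppose that $\Delta_+(\la)$ is nonempty, and let $k$ be the least $k_\al$ for $\al\in\Delta_+(\la)$. None of these roots is simple. By \eqref{shap}, $L_\la=M_\la$ in degree $k$. By Theorem~\ref{verma}(2), the map $A_\la\to M_\la$ is not surjective in degree $k$. So $L_\la$ is not cyclic.

\smallskip
{\bf Necessity when $\la$ is regular.} Suppose that $\Delta_+(\la)\ne\Delta^+_J$. The set $\Delta(\la)$ is a positive system of the integral root system of $\la$. We claim that one of its simple roots $\al$ lies in $\Delta_+\setminus\Pi$. Otherwise each of its simple roots is negative or belongs to $J$. Any $\beta\in\Delta_+(\la)$ is then a sum of elements of $J$ minus a sum of positive roots, which forces $\beta\in\Delta_J^+$.

This root $\al$ is indecomposable, and $\hgt\al\ge2$. By \eqref{remove} and Theorem~\ref{verma}(1), the element $w=X_\al/\eps_\al$ belongs to $\M\otimes\OO$. Take $y$ and $u^0$ from Lemma~\ref{linear}, and define
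$$\theta:\B\otimes\OO\to(\OO/\eps_\al)[\tau]/(\tau^2),\qquad u_{k_\al}\mapsto\tau u^0,\qquad u_m\mapsto0\quad(m\ne k_\al).$$
Then $\theta$ kills all the $\sigma(c_{j,m})$ with $m\ge1$, and $\theta(y)=\tau$.

By Lemma~\ref{nonzero}, after localization at $(\eps_\al)$ the homomorphism $\theta$ factors through $H$, and $\iota(w)=y$. The target of $\theta$ is torsion-free over the domain $\OO/\eps_\al$. So $\theta$ factors through $H\otimes\OO$, and $\theta(\iota(w))=\tau$.

Specializing at $\la$, we obtain an $A_\la$-linear map
$$L_\la\to H_\la\to\C[\tau]/(\tau^2),\qquad v\mapsto1,\quad w\mapsto\tau .$$
It is surjective, and the elements of positive degree in $A_\la$ act by zero on its two-dimensional target. Hence $L_\la$ is not cyclic. \qed

\end{document}
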